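\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{teo}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\er}{\mathbf{E}}
\newcommand{\qr}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}

\title{\textbf{On conditioning an arbitrary positive self--similar Markov process to hit 0}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaumont and Rivero conditioned a positive self-similar Markov process (pssMp) to hit 0 by forcing its infimum below a vanishing level. They assumed regular variation and, in the Cram\'er case, a moment condition. We show that regular variation alone is necessary and sufficient, and that the whole pre-minimum path converges. Next, we give a necessary and sufficient condition for the conditioning to hit 0 before a given time to converge. It is satisfied by every oscillating pssMp. Finally, when the level is a product of $n$ independent uniform variables, we obtain convergence with no regularity, moment, Cram\'er or non-lattice hypothesis. No deterministic sequence of levels has this property.
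\end{abstract}

\noindent\textbf{MSC:} 60G18 (60G51, 60F17).

\section{Introduction}

A positive self--similar Markov process (pssMp) is a strong Markov process $(X,\p_x)$ on $[0,\infty)$, absorbed at 0, such that for some $\alpha>0$ and all $c,x>0$ the law of $(cX_{tc^{-1/\alpha}},t\ge0)$ under $\p_x$ is $\p_{cx}$. By a theorem of Lamperti~\cite{la}, it is a time changed exponential of a possibly killed L\'evy process $(\xi,\pr)$. Let $T_0$ be the absorption time of $X$, and put
$$I=\inf_{t<T_0}X_t,\qquad T_\epsilon=\inf\{t:0<X_t<\epsilon\}.$$
When $I>0$, let $m$ be the last time $t$ at which $X_t$ or $X_{t-}$ equals $I$. We ask when, and how, $X$ can be conditioned to approach 0. Our starting point is Theorem~5 of Chaumont and Rivero~\cite{cr}.

\begin{fact}\label{f:cr}
Let $\xi$ be non-lattice, drift to $+\infty$ and not be a subordinator. Assume
\begin{itemize}
\item[\rm(H')] $\p_x(I<\epsilon)/\p_1(I<\epsilon)\to x^{-\gamma}$ as $\epsilon\to0$, for some $\gamma>0$ and all $x>0$.
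\end{itemize}
If Cram\'er's condition $\er(e^{-\gamma\xi_1})=1$ holds, assume also that $\er(\xi_1^-e^{-\gamma\xi_1})<\infty$. Let $\p^\downarrow$ be the $h$-transform of $\p$ by $x^{-\gamma}$. Then $T_0<\infty$ under $\p_x^\downarrow$, and
\begin{equation}\label{cr}
\lim_{\epsilon\to0}\p_x(F,\,t<m\mid I<\epsilon)=\p^\downarrow_x(F,\,t<T_0),\qquad F\in\mathcal F_t,\ t\ge0,
\end{equation}
where $(\mathcal F_t)$ is the filtration of $X$.
\end{fact}

Theorem~6 of \cite{cr} is the analogue for killed $\xi$, under Cram\'er's condition and the moment condition. Under conditions of the same kind, Kyprianou, Rivero and Satitkanitkul~\cite{krs} treat real self-similar Markov processes, and Barczy and Bertoin~\cite{bb} obtain functional limits for $\xi$. Related work on high passages of random walks and L\'evy processes uses regularly varying or convolution equivalent tails instead; see \cite{fp,gm,ke}.

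When $\xi$ oscillates, $I=0$ and the conditioning in \eqref{cr} is void. One can still condition on $\{T_\epsilon\le t\}$. The model for this is an estimate of Spitzer~\cite{sp}.

\begin{fact}\label{f:sp}
If $X$ is the squared modulus of a planar Brownian motion, then
$$\lim_{\epsilon\to0}\log(1/\epsilon)\,\p_x(T_\epsilon\le t)=\int_0^{t/x}e^{-1/(2s)}\frac{\dd s}{s}.$$
\end{fact}

We have three aims. The first is to find the exact scope of Fact~\ref{f:cr}. Theorem~\ref{t:inf} shows that (H') alone suffices, that it is also necessary, and that the whole pre-minimum path converges. Killed and lattice processes are included.

The second is to solve the same problem for the events $\{T_\epsilon\le t\}$. Theorem~\ref{t:fin} gives a necessary and sufficient condition and identifies the limit. It covers processes with no exponential moment, and it extends Fact~\ref{f:sp} to every oscillating pssMp.

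The third is to remove (H') as well. This is impossible with deterministic levels: there is a pssMp for which \eqref{cr} fails along every sequence $\epsilon_n\to0$. Our main result, Theorem~\ref{t:univ}, states that the conclusions of Theorems~\ref{t:inf} and~\ref{t:fin} hold \emph{without any regularity hypothesis} for the random levels
$$\epsilon_n=Z_1Z_2\cdots Z_n,$$
where the $Z_i$ are independent uniform variables on $(0,1)$, independent of $X$. We also determine how far this randomness can be reduced by taking roots.

The limits are constructed in Section~\ref{s:Q}. Section~\ref{s:core} contains the convergence argument common to the three theorems, which are proved in Sections~\ref{s:det} and~\ref{s:univ}. Everything rests on Lamperti's representation and on a few estimates for passage probabilities, with which we begin.

\section{Preliminaries on pssMp and passage probabilities}

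Replacing $X$ by a power, we take $\alpha=1$. Under $\pr_z$, $\xi$ is a L\'evy process started at $z$, with lifetime $\zeta\le\infty$, L\'evy measure $\Pi$ and right-continuous filtration $(\mathcal G_s)$. We write $\pr=\pr_0$. Functions of $\xi_s$ vanish for $s\ge\zeta$. The law $\p_x$ is that of $X$ under $\pr_{\log x}$, where
$$A_s=\int_0^se^{\xi_v}\dd v,\qquad X_{A_s}=e^{\xi_s}\ \ (s<\zeta),\qquad X_t=0\ \ (t\ge T_0=A_\zeta).$$
Recall that $T_0<\infty$ if $\xi$ is killed or drifts to $-\infty$, and that $T_0=\infty$ otherwise.

\emph{We set aside, for the whole paper, two classes in which there is nothing to condition.} In the first, $\xi$ is non-decreasing during its life, so $I=X_0$. In the second, $\zeta=\infty$ and $\xi$ drifts to $-\infty$, so $X$ already hits 0 continuously.

In particular $\pr(\xi_1<0)>0$. By convexity and Fatou's lemma, there is a $\gamma\in[0,\infty)$ such that
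$$\{\theta\ge0:\er(e^{-\theta\xi_1})\le1\}=[0,\gamma],$$
and $\er(e^{-\theta\xi_1})<1$ for $0<\theta<\gamma$. Since $e^{-\gamma\xi}$ is a supermartingale, $\xi$ drifts to $+\infty$ if $\gamma>0$ and $\zeta=\infty$. Hence exactly one of the following cases occurs:
\begin{itemize}
\item[(A)] $\gamma>0$ or $\zeta<\infty$;
\item[(B)] $\gamma=0$, $\zeta=\infty$ and $\xi$ drifts to $+\infty$;
\item[(C)] $\zeta=\infty$ and $\xi$ oscillates, in which case $\gamma=0$.
\end{itemize}

With $\inf\emptyset=\infty$, put
$$\sigma_u=\inf\{s<\zeta:\xi_s<-u\},\qquad\tau_b=\inf\{s<\zeta:\xi_s>b\},\qquad T(u)=T_{e^{-u}}.$$
Thus $T(u)=A_{\sigma_u}$ if $\sigma_u<\infty$, and $T(u)=\infty$ otherwise. Our criteria involve the two functions
$$\psi(u)=\pr(\sigma_u<\infty)=\p_1(I<e^{-u}),\qquad p(u)=\pr(\sigma_u<\tau_1),\qquad u\in\R.$$
The letter $r$ stands for either of them. The probability $\pr_z(\sigma_u<\tau_b)=\pr(\sigma_{u+z}<\tau_{b-z})$ is non-increasing in $z$. So the Markov property at $\sigma_v$ gives, for $v\ge0$ and $1\le b\le\infty$,
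\begin{equation}\label{harnack}
p(v)\,\pr_{-v}(\sigma_u<\tau_b)\le\pr(\sigma_u<\tau_b),\qquad\text{whence}\qquad p(v)\,r(u-v)\le r(u).
\end{equation}

Let $\rho_0=0$ and $\rho_{j+1}=\inf\{s\in(\rho_j,\zeta):\xi_s>\xi_{\rho_j}+1\}$. Under $\pr$ we have $\xi_{\rho_j}\ge j$ when $\rho_j<\infty$. For $u>0$ the events $\{\rho_j<\sigma_u<\rho_{j+1}\}$ partition $\{\sigma_u<\infty\}$, and
\begin{equation}\label{blocks}
\pr(\rho_j<\sigma_u<\rho_{j+1}\mid\mathcal G_{\rho_j})=p(u+\xi_{\rho_j})1_{\{\rho_j<\sigma_u\}}\le p(u+j).
\end{equation}
The increment $A_{\rho_{j+1}}-A_{\rho_j}$ is $e^{\xi_{\rho_j}}\ge1$ times an independent copy of $A_{\rho_1}$. Therefore
\begin{equation}\label{sum}
\sum_{j\ge0}\pr(\rho_j<\infty,\,A_{\rho_j}\le t)\le e^t\sum_{j\ge0}\er(e^{-A_{\rho_1}};\rho_1<\infty)^j<\infty.
\end{equation}

The first part of the next lemma is the classical change of measure estimate of large deviation theory.

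\begin{lemma}\label{l:exp}
\begin{itemize}
\item[$(i)$] For each $\theta>\gamma$ there is a $c>0$ such that
$$ce^{-\theta u}\le p(u)\le\psi(u)\le e^{-\gamma u},\qquad u\ge0.$$
\item[$(ii)$] The set $\Gamma_r$ of those $z$ for which $r(u+z)/r(u)$ converges as $u\to\infty$ is a closed subgroup of $\R$. For $z\in\Gamma_r$ the limit is $e^{-\gamma z}$.
\end{itemize}
\end{lemma}

\begin{proof}
The upper bound is optional stopping for $e^{-\gamma\xi}$. For the lower bound, let $\xi'$ be $\xi$ killed at its first jump smaller than $-K$. The convex function $\kappa(\beta)=\log\er(e^{-\beta\xi'_1})$ is finite on $[0,\infty)$. By monotone convergence, $\kappa(\theta)>0\ge\kappa(0)$ if $K$ is large, and then $\kappa'(\theta)>0$.

Under the law $\widetilde\pr$ with density process $e^{-\theta\xi'_s-s\kappa(\theta)}$, the process is a L\'evy process with infinite lifetime, negative mean and no jump smaller than $-K$. Hence
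$$p(u)\ge\widetilde\er\big(e^{\theta\xi_{\sigma_u}+\sigma_u\kappa(\theta)};\sigma_u<\tau_1\big)\ge e^{-\theta(u+K)}\widetilde\pr(\tau_1=\infty).$$
The last probability is positive, since otherwise all the $\rho_j$ would be finite.

By \eqref{harnack}, the limits in $(ii)$ are positive and finite, so $\Gamma_r$ is a group. For $0<z\in\Gamma_r$, the logarithm of the limit is $\lim_kk^{-1}\log r(kz)=-\gamma z$. If $\Gamma_r$ is dense, the monotonicity of $r$ forces $\Gamma_r=\R$.
\end{proof}

Let $\G$ be the smallest closed subgroup of $\R$ that contains the range of $\xi$, $\pr$-a.s. We say that $r$ satisfies (R) if
\begin{itemize}
\item[\bf(R)] $r(u+z)/r(u)$ converges as $u\to\infty$, for every $z\in\G$.
\end{itemize}
In the non-lattice case $\G=\R$, this means that $\epsilon\mapsto r(\log(1/\epsilon))$ varies regularly at 0. In that case, by Lemma~\ref{l:exp}, (H') holds if and only if $\gamma>0$ and $\psi$ satisfies (R), and the two meanings of $\gamma$ agree.

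We use a very weak notion of convergence for necessity and a strong one for sufficiency. An event $\Lambda\in\mathcal F_s$ is \emph{local, of length $s$,} if there is a constant $R$ such that $\sup_{v\le s}|\log X_v|\le R$ on $\Lambda$. A family of laws \emph{converges locally} if the probability of each local event has a limit. Note that \eqref{cr} implies local convergence of $\p_x(\cdot\mid I<\epsilon)$.

Two paths that are absorbed at 0 in finite time are \emph{$\delta$-close} if
\begin{itemize}
\item they enter $[0,\delta)$ at the same time and are identical before that time;
\item their uniform distance and the difference of their absorption times are at most $\delta$.
\end{itemize}
Laws $\nu_n$ \emph{converge strongly} to $\nu$ if, for each $\delta>0$ and all large $n$, $\nu_n$ and $\nu$ can be coupled so that the paths are $\delta$-close with probability at least $1-\delta$. This implies local convergence and Skorokhod convergence. It also implies convergence in total variation of the path before its entrance into $[0,\delta)$, for every $\delta>0$. We write $k_SX$ for the path $(X_t1_{\{t<S\}},t\ge0)$.

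\begin{lemma}\label{l:nec}
Suppose that $\e_1(r(u+\log X_s);\Lambda)/r(u)$ converges as $u\to\infty$, for every $s$ and every local event $\Lambda$ of length $s$. Then $r$ satisfies {\rm(R)}.
\end{lemma}

\begin{proof}
Fix $s$ and $R$, and let $\nu$ be the law of $\log X_s$ restricted to the event $\{\sup_{v\le s}|\log X_v|\le R\}$. The functions $z\mapsto r(u+z)/r(u)$ are monotone, and locally uniformly bounded by \eqref{harnack}. By Helly's theorem, every sequence $u_n\to\infty$ has a subsequence along which they converge pointwise. By hypothesis, any two such limits agree $\nu$-a.e.

Fix one limit $f$. Every other limit equals $f$ at the atoms of $\nu$. By monotonicity, it also equals $f$ at each continuity point of $f$ at which the support of $\nu$ accumulates from both sides. The remaining points of the support form a countable set containing no atom. Thus $\nu$ is carried by $\Gamma_r$.

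Letting $R\to\infty$, we get $\log X_s\in\Gamma_r$ a.s. on $\{s<T_0\}$. As $\Gamma_r$ is a closed group and $X$ is right-continuous, $\G\subset\Gamma_r$.
\end{proof}

\section{A measure on the paths that hit 0}\label{s:Q}

In cases (B) and (C), let $L^{-1}$ be the inverse local time of $\xi$ at its supremum. Let $h_\ell=\xi_{L^{-1}_\ell}$ be the ladder height process and $V(b)=\int_0^\infty\pr(h_\ell\le b)\dd\ell$ its renewal function. We use the following classical facts.
\begin{itemize}
\item $V$ is finite, subadditive, and positive on $(0,\infty)$.
\item In case (B), $\er(\tau_b)$ is a finite constant multiple of $V(b)$.
\item In case (C), $V(b-\xi_s)1_{\{s<\tau_b\}}$ is a martingale.
\end{itemize}
See \cite[Chapter~VI]{be} and \cite[Lemma~1]{cd}, and \cite{bd} for random walks, hence for compound Poisson processes.

\begin{lemma}\label{l:green}
In all cases, $D_b=\int_0^{\tau_b}e^{(1/2-\gamma)\xi_s}\dd s$ is $\pr$-integrable for every $b>0$.
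\end{lemma}

\begin{proof}
If $\gamma>0$, choose $\theta\in(0,\gamma)$ with $\theta\ge\gamma-1/2$. Before $\tau_b$ the integrand is at most $Ce^{-\theta\xi_s}$, whose mean decays exponentially. If $\gamma=0$, the integrand is bounded, which settles the killed case and case (B).

In case (C), let $g(k)$ be the mean time spent in $[-k,b]$ before $\tau_b$. It suffices to show that $g(k)=O(k)$. First, $g(1)<\infty$, because from any point of $[-1,b]$ the process exceeds $b$ within a fixed time with probability bounded below.

Let $\mathbf e$ be an independent exponential time of rate $q$, and put $S=\sup_{s\le\mathbf e}\xi_s$ and $J=S-\xi_{\mathbf e}$. By the Wiener--Hopf factorization, $J$ is independent of $S$ and has the law of $-\inf_{s\le\mathbf e}\xi_s$. The strong Markov property gives $\pr(J>k)\ge\pr(J>1)^k$ for integers $k\ge1$, so $\pr(J\le k)\le k\pr(J\le1)$. Therefore
$$\pr(S\le b,\xi_{\mathbf e}\ge-k)\le\pr(S\le b)\pr(J\le k+b)\le\lceil k+b\rceil\,\pr(S\le b,\xi_{\mathbf e}\ge-1).$$
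Dividing by $q$ and letting $q\to0$ gives $g(k)\le\lceil k+b\rceil g(1)$.
\end{proof}

We now define a measure $\qr$ on paths $\xi$ started at 0 and bounded above. In each case it is normalized by $\qr(\tau_1=\infty)=1$.

\medskip\noindent\emph{Case} (A). Let $\pr^\downarrow$ be the Esscher transform, with density $e^{-\gamma\xi_s}$ on $\mathcal G_s\cap\{s<\zeta\}$. Let $\p^\downarrow_x$ be the laws of the associated pssMp, as in \cite{cr}. If $\er(e^{-\gamma\xi_1})<1$, then $\xi$ is killed under $\pr^\downarrow$. Otherwise $\gamma>0$ and $\er^\downarrow(e^{\gamma\xi_1/2})<1$, so $\xi$ drifts to $-\infty$. In both cases $\pr^\downarrow(\tau_1=\infty)>0$, and we put $\qr=\pr^\downarrow/\pr^\downarrow(\tau_1=\infty)$.

\medskip\noindent\emph{Case} (B). We kill $\xi$ at a time chosen according to Lebesgue measure:
$$\qr(F)=\frac1{\er(\tau_1)}\,\er\int_0^\infty F(\xi_v,\,v<s)\,\dd s.$$

\medskip\noindent\emph{Case} (C). For $b>0$, let $\qr^b$ be the finite measure on paths with infinite lifetime given by
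$$\qr^b(\Lambda)=\er\big(V(b-\xi_s);\Lambda,\,s<\tau_b\big)/V(1),\qquad\Lambda\in\mathcal G_s.$$
It is a multiple of the law of $\xi$ conditioned to stay below $b$. For $b'>b$ and $v\ge s$, subadditivity gives
$$0\le\qr^{b'}(\Lambda,\,v<\tau_b)-\qr^b(\Lambda)\le V(b'-b)\,\pr(v<\tau_b)/V(1).$$
Letting $v\to\infty$ shows that $\qr^b$ is the restriction of $\qr^{b'}$ to $\{\tau_b=\infty\}$. We put $\qr=\sup_b\qr^b$. Measures of this kind are familiar in supremum penalisation; see \cite{ya,ta}.

Under $\qr^b$, $1/V(b-\xi_s)$ is a supermartingale whose mean tends to 0, so $\xi_s\to-\infty$. Also $\qr^b(A_\infty)<\infty$, by Lemma~\ref{l:green} and because $V$ grows at most linearly.

\medskip
Let $\q_x$ be the image of $\qr$ under Lamperti's transformation of $\log x+\xi$. In all cases $T_0<\infty$, $\q_x$-a.e. The path reaches 0 continuously in case (C), and in case (A) under Cram\'er's condition. Otherwise it jumps to 0. Put
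$$W(b)=\qr(\tau_b=\infty),\qquad H(t)=\q_1(T_0\le t).$$
Then $\q_x(T_0\le t)=H(t/x)$, and $W=V/V(1)$ in cases (B) and (C). For a stopping time $S$, $\Lambda\in\mathcal G_S$ and $F\ge0$,
\begin{equation}\label{markov}
\qr\big(F(\xi_{S+\cdot}-\xi_S);\Lambda,\,S<\zeta\big)=\er\big(e^{-\gamma\xi_S};\Lambda,\,S<\zeta\big)\,\qr(F).
\end{equation}
This is the strong Markov property of $\pr^\downarrow$ in case (A), and of $\pr$ in case (B). In case (C) it follows from that of $\qr^b$ on letting $b\to\infty$.

\begin{lemma}\label{l:H}
The function $H$ is finite. It is continuous unless $\xi$ is a killed pure drift. If $\p_1(T_\epsilon\le t')>0$ for all $\epsilon>0$, then $H(t)>0$ for all $t>t'$.
\end{lemma}

\begin{proof}
Let $Y$ be independent of $\xi$, with law $\qr(A_\zeta\in\cdot\,,\tau_1=\infty)$. Applying \eqref{markov} on each of the events $\{\rho_j<\infty=\rho_{j+1}\}$ gives
$$\qr(A_\zeta\in\cdot)=\sum_{j\ge0}\er\big(e^{-\gamma\xi_{\rho_j}};\rho_j<\infty,\ A_{\rho_j}+e^{\xi_{\rho_j}}Y\in\cdot\,\big).$$
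So $H$ is finite by \eqref{sum}.

If $\zeta<\infty$ under $\qr$, then $\zeta$ has a diffuse distribution given the unkilled path, and $H$ is continuous. For the Cram\'er case, we use the theorem that $\int_0^\infty e^{\xi_s}\dd s$ has no atom when $\xi$ is a non-deterministic L\'evy process drifting to $-\infty$; see \cite{blm}.

In case (C), $A_{\rho_j}+e^{\xi_{\rho_j}}Y=\Phi_1\circ\dots\circ\Phi_j(Y)$, where the $\Phi_i$ are independent copies of the map $y\mapsto A_{\rho_1}+e^{\xi_{\rho_1}}y$. For each $j$ this has the law of $\Phi_j\circ\dots\circ\Phi_1(Y)$, and the latter sequence is strictly increasing. Hence every atom of $\qr(A_\zeta\in\cdot)$ has mass at most 1. By \eqref{markov}, it follows that $\qr(A_\zeta=t)\le\pr(A_s<t)$, which tends to 0 as $s\to\infty$.

Finally, \eqref{markov} at $\sigma_a$ gives $H(t)\ge\pr(T(a)\le t')H(e^a(t-t'))$, which is positive for large $a$.
\end{proof}

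Thus the requirement $H(t/x)>0$, made below, allows every horizon $t$ for which the conditionings are defined, except possibly the smallest one.

\section{The asymptotic behavior of the path before a low level}\label{s:core}

In this section the levels may be random. Let $U_n$ be random variables independent of $\xi$, and put $c_n=\er\,p(U_n)$. For $b\ge1$ and $z\le b$, define
$$\mu_n^b=c_n^{-1}\pr(\,\cdot\,;\sigma_{U_n}<\tau_b),\qquad f_n^b(z)=c_n^{-1}\pr_z(\sigma_{U_n}<\tau_b).$$
Let $\xi^a$ be the path $\xi$ killed at $\sigma_a\wedge\zeta$. The following estimates need no regularity assumption.

\begin{lemma}\label{l:comp}
Assume that $U_n\ge1$ and that $\pr(U_n\le a)=o(c_n)$ for each $a$. Then:
\begin{itemize}
\item[$(i)$] for each $b$, $\sup_n\mu_n^b(1+T(U_n))<\infty$;
\item[$(ii)$] for each $t$, $\sup_nc_n^{-1}\pr(\tau_b<\sigma_{U_n},\,T(U_n)\le t)\to0$ as $b\to\infty$;
\item[$(iii)$] for each $b$ and each $\delta\in(0,1)$,
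$$\lim_{a\to\infty}\sup_n\mu_n^b\Big(T(U_n)>T(a)+\delta\ \text{ or }\sup_{T(a)\le t<T(U_n)}X_t>\delta\Big)=0;$$
\item[$(iv)$] for $a,b\ge1$, the images of the measures $\mu_n^b$ under $\xi^a$ form a relatively compact sequence for the total variation norm.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{blocks}, $f_n^b(0)\le b+1$. Combining this with \eqref{harnack}, Lemma~\ref{l:exp}$(i)$ and the monotonicity of $f_n^b$, we get
\begin{equation}\label{dom}
f_n^b(z)\le C_b\,e^{-(\gamma+1/2)z},\qquad z\le b.
\end{equation}
The Markov property now gives
$$\mu_n^b(T(U_n))\le\er\int_0^{\tau_b}e^{\xi_s}f_n^b(\xi_s)\dd s\le C_b\,\er(D_b),$$
which proves $(i)$. Note that it is the factor $e^{\xi_s}$ from Lamperti's clock that absorbs the loss in the exponent of \eqref{dom}.

If $\rho_j<\sigma_u<\rho_{j+1}$ and $\tau_b<\sigma_u$, then $\xi_{\rho_j}>b-1$. So, by \eqref{blocks}, the quantity in $(ii)$ is at most $\sum_j\pr(\rho_j<\infty,\,A_{\rho_j}\le t,\,\xi_{\rho_j}>b-1)$. This tends to 0 by \eqref{sum} and dominated convergence.

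As in $(i)$, $\mu_n^b((T(U_n)-T(a))^+)\le C_b\,\er(D_b;\sigma_a<\tau_b)$. For the second event in $(iii)$, apply the Markov property at the first passage above $\log\delta$ after $\sigma_a$. This bounds its measure by $\pr(\sigma_a<\tau_b)f_n^b(\log\delta)$. Moreover $\pr(\sigma_a<\tau_b)\to0$, because $\psi(a)\to0$ in case (A) and $\tau_b<\infty$ in the other cases. This proves $(iii)$.

For $(iv)$, the image measure is
$$F\longmapsto\er\big(F(\xi^a)f_n^b(\xi_{\sigma_a});\sigma_a<\tau_b\big),$$
up to an error of norm at most $2\pr(U_n\le a)/c_n$. Put $K=a+b$, and split the expectation according to the jump of $\xi$ at $\sigma_a$.

If this jump is at least $-K$, then $\xi_{\sigma_a}\ge-a-K$. On $[-a-K,b]$ the functions $f_n^b$ are monotone and uniformly bounded. By Helly's theorem and dominated convergence, this part is relatively compact in total variation.

A jump smaller than $-K$ from $[-a,b]$ always lands below $-a$. By the compensation formula, the other part therefore equals
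$$\er\int_0^{\sigma_a\wedge\tau_b\wedge\zeta}F(\xi_v,\,v<s)\,g_n(\xi_s)\,\dd s,\qquad g_n(y)=\int_{(-\infty,-K)}f_n^b(y+z)\,\Pi(\dd z).$$
The upper limit of the integral has finite mean by Lemma~\ref{l:green}, and $g_n$ is non-increasing. So the same argument applies once we know that $g_n(-a)$ is bounded. Let $S\le\zeta$ be the exit time from $[-a-2,-a]$. Since $K\ge2$, the Markov property at $S$ and the compensation formula give
$$f_n^b(-a-1)\ge\er_{-a-1}\int_0^Sg_n(\xi_s)\dd s\ge g_n(-a)\,\er_{-a-1}(S).$$
The left side is bounded by \eqref{dom}.
\end{proof}

\begin{prop}\label{p:core}
Let $r=\psi$ in case {\rm(A)}, and $r=p$ in cases {\rm(B)} and {\rm(C)}. Suppose that, for all $a>0$ and $z\in\G$,
\begin{equation}\label{hyp}
\frac{\pr(U_n\le a)}{\er\,r(U_n)}\to0,\qquad\frac{\er\,r(U_n+z)}{\er\,r(U_n)}\to e^{-\gamma z}.
\end{equation}
\begin{itemize}
\item[$(i)$] If $H(t)>0$, then $\p_1(T(U_n)\le t)\sim H(t)c_n$, and the law of $k_{T(U_n)}X$ under $\p_1(\cdot\mid T(U_n)\le t)$ converges strongly to $\q_1(\cdot\mid T_0\le t)$.
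\item[$(ii)$] In case {\rm(A)}, $c_n\sim\pr^\downarrow(\tau_1=\infty)\,\er\,\psi(U_n)$, and the laws of $k_{T(U_n)}X$ and of $k_mX$ under $\p_1(\cdot\mid I<e^{-U_n})$ converge strongly to $\p_1^\downarrow$.
\end{itemize}
\end{prop}

\begin{proof}
Replacing $U_n$ by $U_n\vee1$ changes all probabilities by $o(\er\,r(U_n))$, so we assume $U_n\ge1$.

\emph{Step 1.} We show that
\begin{equation}\label{flim}
f_n^b(z)\to e^{-\gamma z}W(b-z),\qquad z\in\G,\ z\le b.
\end{equation}
In case (A), the Markov property at $\tau_b$ gives
$$0\le\pr_z(\sigma_u<\tau_b)-\psi(u+z)+\er_z\big(\psi(u+\xi_{\tau_b});\tau_b<\infty\big)\le\psi(u+z)\psi(u).$$
Integrate with respect to the law of $U_n$. The right side contributes $o(\er\,\psi(U_n))$, by \eqref{hyp} and because $\psi(\infty)=0$. By bounded convergence,
\begin{equation}\label{Alim}
\frac{\pr_z(\sigma_{U_n}<\tau_b)}{\er\,\psi(U_n)}\to e^{-\gamma z}-\er_z(e^{-\gamma\xi_{\tau_b}};\tau_b<\infty)=e^{-\gamma z}\,\pr^\downarrow(\tau_{b-z}=\infty).
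\end{equation}
The choice $z=0$, $b=1$ gives the estimate of $c_n$ in $(ii)$, and \eqref{flim} follows.

In cases (B) and (C), let $N(u)$ be the It\^o measure of the excursions of $\xi$ from its supremum whose depth exceeds $u$; see \cite[Chapter~6]{ky}. The compensation formula reads
$$\pr(\sigma_u<\tau_y)=\er\int_0^\infty1_{\{h_\ell\le y,\ L^{-1}_\ell<\sigma_u\}}N(u+h_\ell)\,\dd\ell,\qquad u>0,\ y\ge0.$$
Since $\sigma_u\uparrow\infty$ as $u\to\infty$, this lies between $(V(y)-o(1))N(u+y)$ and $V(y)N(u)$. Using the case $y=1$ to eliminate $N$, we obtain
$$(W(y)-o(1))\,p(u+y)\le\pr(\sigma_u<\tau_y)\le(W(y)+o(1))\,p(u-1).$$
As $\gamma=0$, the second limit in \eqref{hyp} holds for all real $z$, by monotonicity. Taking $y=b-z$ and $u=U_n+z$, and integrating, gives \eqref{flim}. For oscillating random walks and deterministic levels, this ratio limit goes back to Bertoin and Doney~\cite{bd}.

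In particular, $c_n$ is of the order of $\er\,r(U_n)$ in all cases, so Lemma~\ref{l:comp} applies.

\emph{Step 2.} Fix $a,b\ge1$. For $\Lambda\in\mathcal G_s$, by \eqref{flim}, bounded convergence and \eqref{markov},
\begin{align*}
\mu_n^b(\Lambda,\,s<\sigma_a)&=\er\big(f_n^b(\xi_s);\Lambda,\,s<\sigma_a\wedge\tau_b\big)+o(1)\\
&\to\qr(\Lambda,\,s<\sigma_a\wedge\zeta,\,\tau_b=\infty).
\end{align*}
These quantities include the total mass (take $s=0$) and determine the distribution of $\xi^a$. By Lemma~\ref{l:comp}$(iv)$, the distribution of $\xi^a$ under $\mu_n^b$ therefore converges in total variation to its distribution under $\qr(\cdot\,;\tau_b=\infty)$.

Under $\qr$ we have $A_\zeta<\infty$, and either $\xi_s\to-\infty$ or $\sigma_a=\infty$ for large $a$. Given $\delta$, use this and Lemma~\ref{l:comp}$(iii)$ to choose $a>\log(1/\delta)$ with the following property. Under each of the normalized measures, except with probability $\delta/4$, the part of the path between time $A_{\sigma_a\wedge\zeta}$ and time $T(U_n)$, respectively $T_0$, lasts at most $\delta$ and does not exceed $\delta$.

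Now take a maximal coupling of the paths $\xi^a$, and extend it by the conditional laws. It shows that
\begin{equation}\label{twosided}
\text{the law of $k_{T(U_n)}X$ given $\sigma_{U_n}<\tau_b$ converges strongly to $\q_1(\cdot\mid\sup X\le e^b)$.}
\end{equation}

\emph{Step 3.} Suppose that $H$ is continuous. If two paths are $\delta$-close and only one of them is absorbed by time $t$, then both absorption times are within $\delta$ of $t$. Hence \eqref{twosided} persists after conditioning on absorption by time $t$, for large $b$, and
$$\mu_n^b(T(U_n)\le t)\to\qr(A_\zeta\le t,\,\tau_b=\infty).$$
Letting $b\to\infty$ and using Lemma~\ref{l:comp}$(ii)$ proves $(i)$.

In case (A), \eqref{Alim} gives $\pr(\sigma_{U_n}<\tau_b\mid\sigma_{U_n}<\infty)\to\pr^\downarrow(\tau_b=\infty)$, which tends to 1 as $b\to\infty$. So \eqref{twosided} proves $(ii)$ for $k_{T(U_n)}X$. By the Markov and scaling properties, on $\{T(U_n)<\infty\}$ the pair
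$$\Big(m-T(U_n),\ \sup_{T(U_n)\le t<m}X_t\Big)$$
is $X_{T(U_n)}$ times an independent copy of the pair $(m,\sup_{t<m}X_t)$ under $\p_1$, which is finite. Moreover $X_{T(U_n)}\le e^{-U_n}$, and this tends to 0 in conditional probability by \eqref{hyp}. Hence $(ii)$ holds for $k_mX$ too.

Finally, let $\xi$ be a killed drift of slope $-c$. Then $H=1_{[1/c,\infty)}$, and $T(u)<1/c$ whenever $T(u)$ is finite. So $(i)$ is contained in $(ii)$.
\end{proof}

\section{Conditioning through deterministic levels}\label{s:det}

\subsection{Pre-minimum}

\begin{teo}\label{t:inf}
In case {\rm(A)}, the following are equivalent.
\begin{itemize}
\item[$(i)$] $\psi$ satisfies {\rm(R)}.
\item[$(ii)$] For some $x>0$, $\p_x(\cdot\mid I<\epsilon)$ converges locally as $\epsilon\to0$.
\item[$(iii)$] For every $x>0$, the law of the pre-minimum process $k_mX$ under $\p_x(\cdot\mid I<\epsilon)$ converges strongly to $\p_x^\downarrow$ as $\epsilon\to0$.
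\end{itemize}
When they hold, so does \eqref{cr}, for each $t$ and uniformly in $F\in\mathcal F_t$.
\end{teo}

\begin{proof}
By scaling we take $x=1$. Under $(i)$, every deterministic sequence $U_n\to\infty$ satisfies \eqref{hyp}, by Lemma~\ref{l:exp}$(ii)$. Proposition~\ref{p:core} then gives $(iii)$. Clearly $(iii)$ implies $(ii)$. If $\Lambda$ is local of length $s$, then for large $u$
$$\p_1(\Lambda\mid I<e^{-u})=\e_1\big(\psi(u+\log X_s);\Lambda\big)/\psi(u).$$
So $(ii)$ implies $(i)$ by Lemma~\ref{l:nec}.

For the last assertion, couple the paths so that they are $\delta$-close. If the limit path enters $[0,\delta)$ after time $t$, then the paths agree beyond time $t$, and $t<m$. If it is absorbed before $t-\delta$, then $m<t$. The remaining probability tends to $\p_1^\downarrow(T_0=t)$ as $\delta\to0$. By Lemma~\ref{l:H} this is zero, unless $\xi$ is a killed drift of slope $-c$ and $t=1/c$. In that case both sides of \eqref{cr} vanish.
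\end{proof}

\begin{remark}\label{r:post}
Suppose also that $\zeta=\infty$ and that $\p_y$ converges weakly to a law $\p_{0+}$ on the Skorokhod space as $y\to0$; see \cite{cc,ckpr} for conditions. Then the pair $(k_mX,X_{m+\cdot})$ converges in law to $\p_x^\downarrow\otimes\p_{0+}$. Indeed $X_{T_\epsilon}\le\epsilon$, so the Markov property gives this limit for $(k_{T_\epsilon}X,X_{T_\epsilon+\cdot})$. The further shift by $m-T_\epsilon\to0$ does not affect the limit.
\end{remark}

\begin{remark}
Suppose that $\zeta<\infty$ and that $\psi$ satisfies (R). Then $\p_x(\cdot\mid X_{T_0-}<\epsilon)$ also converges strongly to $\p_x^\downarrow$, which extends Theorem~6$(ii)$ of \cite{cr}.

Indeed, by the splitting at the infimum \cite[Chapter~VI]{be}, the post-minimum path rescaled by $I$ is independent of $(k_mX,I)$. Write $X_{T_0-}=Ie^J$ and $u=\log(x/\epsilon)$. For $k_mX$, the conditioning is that of Proposition~\ref{p:core}$(ii)$ with an independent level distributed as $u+J$, and \eqref{hyp} holds because $J\ge0$. The law of the rescaled post-minimum path is changed by the density $\psi(u+J)/\er\,\psi(u+J)$, which is at most $1/\er\,p(J)$ by \eqref{harnack}. As $I<\epsilon$, the height and duration of the post-minimum part tend to 0.
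\end{remark}

\subsection{Finite horizon}

The conditioning on $\{I<\epsilon\}$ is of no use outside case (A). It is void in case (C). In case (B), if it converges locally, then $\psi(u+z)/\psi(u)\to1$ by Lemmas~\ref{l:exp} and~\ref{l:nec}, so the limit is $\p_x$ itself. A finite horizon removes this degeneracy.

\begin{teo}\label{t:fin}
In each of the cases {\rm(A), (B), (C)}, the following are equivalent.
\begin{itemize}
\item[$(i)$] $p$ satisfies {\rm(R)}.
\item[$(ii)$] For all sufficiently large $t$, $\p_1(\cdot\mid T_\epsilon\le t)$ converges locally as $\epsilon\to0$.
\item[$(iii)$] Whenever $H(t/x)>0$, the law of $k_{T_\epsilon}X$ under $\p_x(\cdot\mid T_\epsilon\le t)$ converges strongly to $\q_x(\cdot\mid T_0\le t)$ as $\epsilon\to0$.
\end{itemize}
When they hold and $H(t/x)>0$,
\begin{equation}\label{spitzer}
\p_x(T_\epsilon\le t)\sim H(t/x)\,p(\log(x/\epsilon)),\qquad\epsilon\to0.
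\end{equation}
In case {\rm(C)} these conditions always hold. In case {\rm(A)} they are equivalent to those of Theorem~\ref{t:inf}.
\end{teo}

\noindent\emph{Proof of the last two assertions.} In case (C), for $u,z>0$,
$$1\ge p(u+z)/p(u)\ge\pr_{-u}(\sigma_{u+z}<\tau_1)=\pr(\sigma_z<\tau_{1+u}),$$
and the right side tends to $\pr(\sigma_z<\infty)=1$ as $u\to\infty$.

In case (A), if $\psi$ satisfies (R), then $p/\psi$ has a positive limit by Proposition~\ref{p:core}$(ii)$, so $p$ satisfies (R). Conversely, let $p$ satisfy (R). By \eqref{blocks},
$$\frac{\psi(u)}{p(u)}=\sum_{j\ge0}\er\Big(\frac{p(u+\xi_{\rho_j})}{p(u)};\rho_j<\sigma_u\Big).$$
Each term converges as $u\to\infty$, and the $j$-th term is at most $\pr(\tau_1<\infty)^jp(u+j)/p(u)$. This bound decays geometrically in $j$, uniformly for large $u$. If $\zeta<\infty$, the reason is that $\pr(\tau_1<\infty)<1$. If $\gamma>0$, fix $0<d\in\G$ and use $p(u+d)\le e^{-\gamma d/2}p(u)$ for large $u$. So $\psi/p$ has a limit in $[1,\infty)$, and $\psi$ satisfies (R).

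\medskip\noindent\emph{Proof of the equivalence.} By the above, scaling and Proposition~\ref{p:core}$(i)$, condition $(i)$ implies $(iii)$ and \eqref{spitzer}. Clearly $(iii)$ implies $(ii)$.

Assume $(ii)$, and apply Lemma~\ref{l:comp} to an arbitrary deterministic sequence $U_n=u_n\to\infty$. Fix a large $t$ and let $E_n=\{T(u_n)\le t\}$. By parts $(i)$ and $(ii)$ of that lemma,
\begin{equation}\label{order}
c_n/2\le\pr(E_n,\,\sigma_{u_n}<\tau_1)\le\pr(E_n)\le C_tc_n,
\end{equation}
and
\begin{equation}\label{major}
\pr(\cdot\mid E_n)\le2\mu_n^b(\cdot)+\eta_b,
\end{equation}
where $\eta_b$ does not depend on $n$ and tends to 0 as $b\to\infty$.

Fix $a\ge1$. Consider the measurable sets $B$ of paths for which $\pr(k_{T(a)}X\in B\mid E_n)$ converges. They form a Dynkin system: by \eqref{major} and Lemma~\ref{l:comp}$(iv)$, these laws are countably additive uniformly in $n$. The system contains the sets given by the events $F\cap\{s<T(a)\}$, $F\in\mathcal F_s$, because on $E_n$ each such event is, for large $n$, a fixed increasing union of local events. So it contains every measurable set.

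Let $\Lambda$ be a local event of length $s$ with constant $R$. For $u>R$ put
$$B_u=\Lambda\cap\big\{T(u)<\inf\{v>s:X_v>eX_s\}\big\},$$
so that $\pr(B_u)=\e_1(p(u+\log X_s);\Lambda)$. Let $R<a<u_n$. Then $B_{u_n}\subset B_a$, and on $E_n$ the event $B_a$ is determined by $k_{T(a)}X$. Hence $\pr(B_a\mid E_n)$ converges.

On $E_n\cap B_a\setminus B_{u_n}$, the path exceeds $e^{-R}$ between $T(a)$ and $T(u_n)$. By \eqref{major} and Lemma~\ref{l:comp}$(iii)$, the conditional probability of this is small, uniformly in $n$, when $a$ is large. Thus $\pr(B_{u_n}\mid E_n)$ converges. Taking $s=0$ shows in particular that $\pr(\sigma_{u_n}<\tau_1\mid E_n)$ converges, and its limit is positive by \eqref{order}. Therefore the ratio
$$\pr(B_{u_n}\cap E_n)\big/\pr(E_n,\,\sigma_{u_n}<\tau_1)$$
converges.

Since $B_{u_n}\subset\{\sigma_{u_n}<\tau_{R+1}\}$, Lemma~\ref{l:comp}$(i)$ and Markov's inequality show that deleting $E_n$ changes the numerator and the denominator by at most $Cc_n/t$. Here $C$ depends on neither $n$ nor $t$. As $t$ is arbitrarily large, $\pr(B_{u_n})/p(u_n)$ converges. The sequence $(u_n)$ was arbitrary, so Lemma~\ref{l:nec} gives $(i)$.\qed

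\begin{remark}
In Fact~\ref{f:sp}, $\xi$ is a multiple of Brownian motion and $p(u)=1/(1+u)$. So \eqref{spitzer} extends Spitzer's estimate to all oscillating pssMp, with no assumption of moments or of a domain of attraction.

In case (B), if $\xi$ has no positive jumps, then $\psi(u)=p(u)+(1-p(u))\psi(u+1)$. The criterion is then the regular variation of $\p_1(\epsilon/e\le I<\epsilon)$. In general (R), like (H'), is a condition on passage probabilities, and we do not translate it into a condition on $\Pi$.
\end{remark}

\section{Conditioning an arbitrary pssMp to hit 0}\label{s:univ}

We now drop (R). Let $Z_1,Z_2,\dots$ be independent uniform variables on $(0,1)$, independent of $X$. For a sequence $\lambda_n\ge1$ with $\lambda_n=o(n)$, put
$$\epsilon_n=(Z_1\cdots Z_n)^{1/\lambda_n}.$$
The basic choice is $\lambda_n=1$. The variable $\log(1/\epsilon_n)$ has a gamma law with mean $v_n=n/\lambda_n\to\infty$ and variance $v_n/\lambda_n$, so a larger $\lambda_n$ means less randomness. The point, in the spirit of Borel summation, is that averaging against this law turns the logarithmic estimate of Lemma~\ref{l:exp}$(i)$, which always holds, into a ratio limit.

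\begin{teo}\label{t:univ}
Suppose that $(\lambda_n)$ is bounded. Let $X$ be any pssMp in one of the cases {\rm(A), (B), (C)}, and let $x>0$.
\begin{itemize}
\item[$(i)$] Whenever $H(t/x)>0$, the law of $k_{T_{\epsilon_n}}X$ under $\p_x(\cdot\mid T_{\epsilon_n}\le t)$ converges strongly to $\q_x(\cdot\mid T_0\le t)$.
\item[$(ii)$] In case {\rm(A)}, the law of $k_mX$ under $\p_x(\cdot\mid I<\epsilon_n)$ converges strongly to $\p_x^\downarrow$. In particular, for each $t$ and uniformly in $F\in\mathcal F_t$,
$$\lim_{n\to\infty}\p_x(F,\,t<m\mid I<\epsilon_n)=\p_x^\downarrow(F,\,t<T_0).$$
\end{itemize}
Under these conditional laws, $\epsilon_n\to0$ in probability.
\end{teo}

\begin{proof}
Let $U_n=\log(1/\epsilon_n)$. We prove \eqref{hyp} for all real $z$. It then holds for $U_n+\log x$ as well. The theorem follows from this by scaling, Proposition~\ref{p:core} and the last paragraph of the proof of Theorem~\ref{t:inf}.

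The density of $U_n$ is $\varphi_n(v)=\lambda_n^nv^{n-1}e^{-\lambda_nv}/(n-1)!$ for $v>0$. Put $\beta_n=\lambda_n+\gamma$ and $w_n=(\lambda_n/\beta_n)^n$. Then $e^{-\gamma v}\varphi_n(v)/w_n$ is the gamma density with shape $n$ and rate $\beta_n$. Fix $z\in\R$ and $\eta\in(0,1/2)$, and let $J_n=\{v:|\beta_nv/n-1|\le\eta\}$. We split
$$\er\,r(U_n+z)=\int_\R r(v)\varphi_n(v-z)\,\dd v$$
into the integrals over $J_n$ and over its complement.

We have $r(v)\le e^{-\gamma v}$ on $\R$. By Chernoff's bound for the gamma law, the integral over the complement is at most $w_ne^{-cn}$ for large $n$, where $c>0$ depends on $\eta$. By Lemma~\ref{l:exp}$(i)$, $r(v)\ge e^{-\gamma v-o(n)}$ uniformly on $J_n$. So the integral over $J_n$ is at least $w_ne^{-o(n)}$. Hence, for each fixed $z$,
$$\er\,r(U_n+z)\sim\int_{J_n}r(v)\varphi_n(v-z)\,\dd v.$$
Since $(\beta_n)$ is bounded, we have uniformly on $J_n$
$$\log\frac{\varphi_n(v-z)}{\varphi_n(v)}=\lambda_nz+(n-1)\log\Big(1-\frac zv\Big)=-\gamma z+O(\eta)+o(1).$$
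Comparing with $z=0$, and letting $n\to\infty$ and then $\eta\to0$, gives the second limit in \eqref{hyp}.

The first limit holds because $\pr(U_n\le a)\le(\lambda_na)^n/n!$, whereas $\er\,r(U_n)\ge(1+\gamma)^{-n}e^{-o(n)}$.
\end{proof}

Remark~\ref{r:post} applies to these levels without change. We end by showing that randomness cannot be avoided, and that the boundedness of $(\lambda_n)$ is necessary in Theorem~\ref{t:univ}.

\begin{prop}
\begin{itemize}
\item[$(i)$] There is a non-lattice L\'evy process, drifting to $+\infty$ and with $\gamma=1$, such that $\p_1(\cdot\mid I<e^{-u_n})$ does not converge locally to $\p_1^\downarrow$ for any deterministic sequence $u_n\to\infty$.
\item[$(ii)$] If $(\lambda_n)$ is unbounded, there is a pssMp with $\gamma=1$ such that $\p_1(\cdot\mid I<\epsilon_n)$ does not converge locally to $\p_1^\downarrow$.
\end{itemize}
\end{prop}

\noindent\emph{Proof of part $(i)$.} Let $\xi$ have drift 1 and jumps $-k$ at rate $\pi_k=ce^{-k}k^{-2}$, $k\ge1$, where $0<c\le1/2$. Then $\er(e^{-\xi_1})<1$, and $\er(e^{-\theta\xi_1})=\infty$ for $\theta>1$. So $\gamma=1$.

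For $y\ge0$ put $\bar\pi(y)=\sum_{k>y}\pi_k$ and $\phi(y)=e^{-y}(1+y)^{-2}$. The Pollaczek--Khinchine formula states that
$$\psi(u)=(1-\varrho)\sum_{j\ge1}\int_u^\infty\bar\pi^{*j}(y)\dd y,\qquad u\ge0,$$
where $\varrho=\int_0^\infty\bar\pi=\psi(0)<1$. We have $\phi*\phi\le8\phi$ and $\bar\pi\le Cc\,\phi$ with an absolute constant $C$. So if $c$ is small, then $\psi\le C'\phi$ on $[0,\infty)$.

Put $\pi=\sum_k\pi_k$ and $g(y)=\sum_k\pi_k\psi(y-k)$. Conditioning on the first jump gives the usual equation for ruin probabilities,
$$\int_u^vg(y)\dd y=\pi\int_u^v\psi(y)\dd y+\psi(u)-\psi(v),\qquad0\le u\le v.$$

Suppose that local convergence to $\p_1^\downarrow$ holds along $(u_n)$. Apply it to the event that $X$ has no jump up to time $s$, on which $X_s=1+s$. We get $\psi(u_n+z)/\psi(u_n)\to e^{-z}$ for all $z\ge0$. By the equation above, the integrals of the monotone functions $g(u_n+\cdot)/\psi(u_n)$ over compact intervals converge to those of $(\pi+1)e^{-z}$. Hence these functions converge uniformly on $[1,3]$ to a continuous limit.

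But let $k$ be the integer in $(u_n+1,u_n+2]$. Since $\psi=1$ on $(-\infty,0)$, the function $g$ has at $k$ a jump of size at least $(1-\varrho)\pi_k$. This is at least a fixed positive multiple of $\phi(u_n)$, and hence of $\psi(u_n)$. We have a contradiction.

\medskip\noindent\emph{Proof of part $(ii)$.} Pass to a subsequence on which $\lambda_n\to\infty$, and let $U_n=\log(1/\epsilon_n)$. By Chernoff's bound, for all $\eta,K>0$,
\begin{equation}\label{super}
\pr(|U_n-v_n|>\eta v_n)=o(e^{-Kv_n}).
\end{equation}
Let $\xi$ be a compound Poisson process killed at rate 1, with jumps $-a_k$ at rate $\pi_k=2^{-k-1}e^{-a_k}$, $k\ge1$. The increasing sequence $a_k\ge k^2$ will be chosen inductively. For any such choice, $\gamma=1$.

Given $a_1,\dots,a_{k-1}$, choose $\theta>1$ with $\sum_{j<k}\pi_je^{\theta a_j}\le1$, and then $\eta>0$ with $\theta(1-\eta)\ge1+3\eta$. Let $q_k\ge\pi_k/2$ be the probability that a jump of size at least $a_k$ occurs before $\zeta$. The supermartingale bound for the process without such jumps gives
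$$q_k\le\psi(u)\le q_k+e^{-\theta u},\qquad u<a_k,$$
whatever the later terms of the sequence are. Take $a_k=(1+2\eta)v_n$, with $n=n_k$ large. For $|z|\le k$ we then have
$$|\er\,\psi(U_n+z)-q_k|\le\pr(|U_n-v_n|>\eta v_n)+e^{\theta k-(1+3\eta)v_n}.$$
By \eqref{super}, we can choose $n_k>n_{k-1}$ so large that the right side and $\pr(U_n\le k)$ are both at most $\pi_k/k$.

Thus $\er\,\psi(U_{n_k}+z)/\er\,\psi(U_{n_k})\to1$ locally uniformly in $z$. By the Markov property, $\p_1(\cdot\mid I<\epsilon_{n_k})$ converges locally to $\p_1$. As $\gamma=1$, the laws $\p_1$ and $\p_1^\downarrow$ differ on local events.\qed

\begin{thebibliography}{99}
\bibitem{bb} M.~Barczy and J.~Bertoin. Functional limit theorems for L\'evy processes satisfying Cram\'er's condition. \emph{Electron. J. Probab.} 16 (2011). arXiv:1104.4733.
\bibitem{be} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
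\bibitem{bd} J.~Bertoin and R.~A.~Doney. On conditioning a random walk to stay nonnegative. \emph{Ann. Probab.} 22 (1994), 2152--2167.
\bibitem{blm} J.~Bertoin, A.~Lindner and R.~Maller. On continuity properties of the law of integrals of L\'evy processes. \emph{S\'eminaire de Probabilit\'es XLI} (2008), 137--159.
\bibitem{cc} M.~E.~Caballero and L.~Chaumont. Weak convergence of positive self-similar Markov processes and overshoots of L\'evy processes. \emph{Ann. Probab.} 34 (2006). arXiv:math/0406015.
\bibitem{cd} L.~Chaumont and R.~A.~Doney. On L\'evy processes conditioned to stay positive. \emph{Electron. J. Probab.} 10 (2005), 948--961.
\bibitem{ckpr} L.~Chaumont, A.~E.~Kyprianou, J.~C.~Pardo and V.~Rivero. Fluctuation theory and exit systems for positive self-similar Markov processes. \emph{Ann. Probab.} 40 (2012). arXiv:0812.2506.
\bibitem{cr} L.~Chaumont and V.~Rivero. On some transformations between positive self-similar Markov processes. \emph{Stochastic Process. Appl.} 117 (2007). Theorem numbers refer to arXiv:math/0601243.
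\bibitem{fp} S.~G.~Foss and A.~A.~Puhalskii. On the limit law of a random walk conditioned to reach a high level. \emph{Stochastic Process. Appl.} 121 (2011).
\bibitem{gm} P.~S.~Griffin and R.~A.~Maller. Path decomposition of ruinous behavior for a general L\'evy insurance risk process. \emph{Ann. Appl. Probab.} 22 (2012).
\bibitem{ke} P.~Kevei. A note on the Kesten--Grincevi\v{c}ius--Goldie theorem. \emph{Electron. Commun. Probab.} 21 (2016). arXiv:1512.07262.
\bibitem{ky} A.~E.~Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}. Second edition, Springer, 2014.
\bibitem{krs} A.~E.~Kyprianou, V.~Rivero and W.~Satitkanitkul. Conditioned real self-similar Markov processes. \emph{Stochastic Process. Appl.} 129 (2019). arXiv:1510.01781.
\bibitem{la} J.~Lamperti. Semi-stable Markov processes I. \emph{Z. Wahrsch. Verw. Gebiete} 22 (1972), 205--225.
\bibitem{sp} F.~Spitzer. Some theorems concerning 2-dimensional Brownian motion. \emph{Trans. Amer. Math. Soc.} 87 (1958), 187--197.
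\bibitem{ta} S.~Takeda. Supremum penalizations for L\'evy processes. arXiv:2503.12564.
\bibitem{ya} Y.~Yano. A remarkable $\sigma$-finite measure unifying supremum penalisations for a stable L\'evy process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).
\end{thebibliography}

\end{document}
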